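\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,times}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\bar\beta}

\begin{document}
\title{Cooperative MSR codes against Byzantine nodes: Determining the optimal repair bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the cooperative repair of an $(n,k)$ MDS code, $h$ newcomers download data from $d$ helper nodes and then exchange data with one another. Oggier and Datta (IEEE P2P, 2011) gave a cut-set bound for this task when $e$ helpers and $f$ newcomers are Byzantine, and left open whether it can be attained.

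In this paper, we determine the exact region of achievable download and exchange bandwidths for all $h\le k$ and all feasible $d,e,f$, with zero error and against an omniscient adversary. For the usual two-round protocols, we show that explicit MDS codes attain the Oggier--Datta bound. We then show that additional rounds go below this bound, and we find the exact region for any number of rounds, both with and without low-rate feedback to the helpers. In particular, if $t<h$ Byzantine nodes may be located anywhere, then the optimal bandwidth per newcomer is asymptotically $(d+h-1-t)/(d+h-k-2t)$ times the node size without feedback, and $(d+h-1)/(d+h-k-t)$ times the node size with feedback. The lower bounds hold for nonlinear codes and protocols.
\end{abstract}

\section{Introduction}\label{sect:intro}

An $(n,k,l)$ MDS array code over a field $F$ of size $q$ is a set of $q^{kl}$ codewords $(C_1,\dots,C_n)$, with $C_i\in F^l$, such that any $k$ of the nodes $C_i$ determine the codeword. We call $l$ the node size and put $r:=n-k$. Dimakis et al.\ \cite{Dimakis10} asked how much communication is needed to restore a lost node. MDS codes that meet their cut-set bound are known as minimum storage regenerating (MSR) codes.

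When a set $\cF\subseteq[n]:=\{1,\dots,n\}$ of $h\ge2$ nodes is lost, the {\em newcomers} that replace them can save bandwidth by cooperating \cite{Kermarrec11,Shum11,Shum13}. Each newcomer downloads $\beta_1$ symbols from every node in a set $\cR\subseteq[n]\setminus\cF$ of $d$ {\em helpers}, and then $\beta_2$ symbols from every other newcomer. The total is smallest at $\beta_1=\beta_2=l/(d+h-k)$. Ye and Barg \cite{Ye19} attained this point for all parameters, and the node size was later reduced in \cite{Ye20,Zhang24}.

These schemes assume that all participants are honest. Repair from corrupted helpers was studied in \cite{Pawar11}. Optimal error-resilient MDS codes are known for a single newcomer \cite{Rashmi12,Ye17}, and for a trusted center that rebuilds several nodes \cite{Ye17,Li23}. Cooperative repair has been secured against passive eavesdroppers \cite{Koyluoglu14}, but an active adversary raises two new difficulties. A newcomer can itself lie, and an honest newcomer can pass the lie of one helper on to all of its peers. Oggier and Datta \cite{Oggier11} formulated this problem and derived a min-cut bound for it, using an argument for linear codes. At the minimum storage point, their bound takes the following form.

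\begin{theorem}[Cut-set bound {\cite[Proposition 4]{Oggier11}}]\label{thm:OD}
Let $h\le k$. If the two-round repair described above withstands $e$ Byzantine helpers and $f$ Byzantine newcomers, then
\begin{equation}\label{eq:OD}
(d-2e-k+j)\beta_1+(h-2f-j)\beta_2\ge l \quad\text{for } 1\le j\le h-2f .
\end{equation}
\end{theorem}

Oggier and Datta pointed out that, unlike its adversary-free counterpart, their bound comes with no achievability result and might not be tight. The code they examined is the Reed--Solomon scheme of \cite{Shum11}, which is designed for $d=k$. They also observed that Byzantine nodes can make cooperation worse than no cooperation. To our knowledge, the optimal bandwidth has remained unknown since then. Tightness cannot be taken for granted, since cut-set bounds can be loose in networks with adversarial nodes \cite{Kosut14}.

We now state the problem precisely. A {\em repair protocol} for $(\cF,\cR)$ is a deterministic synchronous protocol among the nodes of $\cF\cup\cR$, which are joined by point-to-point links. Helper $i$ starts with $C_i$, and the newcomers start with nothing. An adversary who knows the codeword and sees all messages controls a set $Z\subseteq\cF\cup\cR$, whose members may send anything. The other nodes are {\em honest}.

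\begin{definition}[Resilience]
A protocol is {\em $(e,f)$-resilient} if every honest newcomer $u$ outputs $C_u$ whenever $|Z\cap\cR|\le e$ and $|Z\cap\cF|\le f$. It is {\em strongly $(e,f)$-resilient} if the same holds whenever
\begin{equation}\label{eq:strong}
|Z\cap\cR|\le e \quad\text{and}\quad |Z|\le e+f .
\end{equation}
\end{definition}

Thus a strongly $(t,0)$-resilient protocol tolerates $t$ Byzantine nodes located anywhere. Resilient repair is possible only if\footnote{Otherwise, split $\cR$ into sets $A,X_1,X_2$ with $|A|<k$ and $|X_1|,|X_2|\le e$, and take codewords $C,C'$ that agree on $A$ and differ at some $u\in\cF$. Consider the execution in which $X_1$ uses $C'$ and $X_2$ uses $C$. It can arise both from $C$ with $Z=X_1$ and from $C'$ with $Z=X_2$.} $d\ge k+2e$.

The {\em transcript} of a link is the round-by-round record of what is sent on it, including silences. The {\em load} of a link is $\log_q$ of the number of transcripts that an honest sender can produce on it, over all codewords and all allowed attacks. A link that carries $\beta$ symbols on a fixed schedule has load at most $\beta$. From now on, $\beta_1$ is the average load of the links from helpers to newcomers, $\beta_2$ is the average load of the links between newcomers, and $\varphi$ is the total load of the links into helpers. The bandwidth per newcomer is $d\beta_1+(h-1)\beta_2$. We consider three increasingly general models.
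\begin{itemize}
\item {\em Two-round}: the helpers send to the newcomers, and then the newcomers send to each other once.
\item {\em One-way}: any number of rounds is allowed, but nothing is sent to the helpers.
\item {\em Feedback}: any number of rounds is allowed, and $\varphi=o(l)$.
\end{itemize}

\begin{definition}[Achievable pair]
A pair $(\bb_1,\bb_2)$ of nonnegative reals is {\em achievable} in a model if there is a sequence of $(n,k,l)$ MDS array codes that have, for every $(\cF,\cR)$, $(e,f)$-resilient protocols in that model with $\limsup\beta_1/l\le\bb_1$, $\limsup\beta_2/l\le\bb_2$ and $\varphi/l\to0$.
\end{definition}

Throughout the paper, we write
$$
s:=d-k+1,\qquad g(y):=\max\{h-1-y,\,0\}.
$$
For integers $x$ and $y$, we consider the two inequalities
$$
\mathsf{A}(x,y):\ \ \big(s-x+g(y)\big)\bb_1\ge1,
\qquad\qquad
\mathsf{B}(x,y):\ \ (s-x)\bb_1+g(y)\bb_2\ge1 .
$$
Our main result describes the achievable pairs in all three models.

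\begin{theorem}\label{thm:main}
Let $2\le h\le k$, $0\le f\le h-1$, $e\ge0$ and $k+2e\le d\le n-h$. A pair $(\bb_1,\bb_2)$ is achievable
\begin{enumerate}
\item in the two-round model if and only if it satisfies $\mathsf{A}(2e,2f)$ and $\mathsf{B}(2e,2f)$;
\item in the one-way model if and only if it satisfies $\mathsf{A}(2e,2f)$ and $\mathsf{B}(e,f)$;
\item in the feedback model if and only if it satisfies $\mathsf{A}(e,f)$ and $\mathsf{B}(e,f)$.
\end{enumerate}
All three regions are achieved by explicit linear codes, and the last two are achieved with strongly $(e,f)$-resilient protocols.
\end{theorem}

For $h>2f$, the inequalities in part 1) are the two extreme cases of \eqref{eq:OD}. The Oggier--Datta bound is therefore tight at the minimum storage point, even under exact repair. Part 2) shows that it ceases to be a bound once the newcomers may talk for longer. By part 3), a vanishing amount of feedback makes a Byzantine node no more costly than a silent one.

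Table~\ref{table:cmp} lists the minimum of $d\bb_1+(h-1)\bb_2$. Its last two rows are the case $(e,f)=(t,0)$. In that case $\mathsf{B}(x,0)$ gives $d\bb_1+(h-1)\bb_2\ge\max\{d\bb_1,\,1+(k-1+x)\bb_1\}$, with equality for the least admissible $\bb_2$, so the minimum occurs at the least admissible $\bb_1$. By the same calculation, two rounds need at least $(d+h-1)/(d+h-k-2t)$, which exceeds the one-way optimum for every $t\ge1$. As a numerical example, take the parameters $k=32$, $d=48$, $h=4$, $e=f=1$ of \cite{Oggier11}. Repair without cooperation costs $3.2\,l$ per newcomer, and the optima in the three models are $3.1875\,l$, $3\,l$ and $17l/6\approx2.83\,l$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|c|}
\hline
 & Byzantine nodes & model & bandwidth per newcomer, divided by $l$\\
\hline
\cite{Ye19,Ye20,Zhang24} & none & two-round & $\frac{d+h-1}{d+h-k}$\\
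\hline
\cite{Rashmi12,Ye17} & any $t$ & no cooperation & $\frac{d}{d+1-k-2t}$\\
\hline
This paper & $e$ helpers, $f$ newcomers & two-round & $\min\big\{\frac{d}{s-2e},\ \frac{d+h-1}{s-2e+g(2f)}\big\}$\\
\hline
This paper & any $t$ & one-way & $\frac{d+g(t)}{d+h-k-2t}$\\
\hline
This paper & any $t$ & feedback & $\frac{d+h-1}{d+h-k-t}$\\
\hline
\end{tabular}
\medskip
\caption{Repair of $h$ nodes from $d$ helpers. The last three rows are optimal in their models for $h\le k$. The last two are limits for growing node size.}\label{table:cmp}
\end{table}

Our codes consist of several copies of the single-node MSR code of \cite{Ye17}. From \cite{Ye20} we use the device of adding parity checks of different copies so that the sum is a longer Generalized Reed--Solomon (GRS) codeword. The two-round scheme is a short extension of the scheme in \cite{Ye20}. It corrects the helpers with $2e$ spare downloads, as in \cite{Rashmi12,Ye17}, and it corrects the newcomers with a second Reed--Solomon code across the copies.

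That scheme has two separate pools of redundancy, and neither helps against the other kind of liar. The main new ingredient of this paper merges them. We divide each node into layers and stagger the layers inside every helper message. Once a newcomer knows its own earlier layers, its download plays two roles. For computing what to forward, it is a word of a code of dimension only $k$, so an honest newcomer never spreads an error. For decoding the next layer, every honest link beyond the first $k-1$ helpers supplies a new evaluation of the same polynomial, whether it comes from a helper or from a peer. The layer-by-layer schedule is a form of block Markov coding \cite{Cover79}. Finally, we let the newcomers merely detect errors most of the time, and pay for correction only a bounded number of times. This kind of amortization is familiar from dispute control \cite{Hirt06,Liang11}.

The constructions work for every $h$, and the assumption $h\le k$ is needed only for the matching lower bounds. We do not treat codes with more than the minimum storage. We also do not determine the optimum for {\em strongly} resilient two-round protocols, for which part 1) gives only a lower bound.

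Section~\ref{sect:two} gives the two-round scheme. Section~\ref{sect:equal} introduces the layered code and repairs it in the simplest case, where all links carry about the same load. Section~\ref{sect:general} handles general loads and feedback, and Section~\ref{sect:lower} proves the lower bounds.

\section{Construction of two-round schemes}\label{sect:two}

In this section, we attain the corner point $\beta_1=\beta_2=l/(s-2e+g(2f))$ and deduce the whole two-round region. Here and below we use the MDS property of GRS codes in the following form, which holds because Vandermonde matrices are invertible.

\smallskip
\noindent$(\ast)$ {\em If $\mu_1,\dots,\mu_N\in F$ are distinct, $\sum_i\mu_i^p y_i=0$ for $p=0,\dots,r-1$, and at least $N-r$ of the $y_i$ vanish, then all of them vanish.}
\smallskip

Let $\sigma:=s-2e\ge1$ and $D:=\sigma+g(2f)$. We index coordinates by vectors $a=(a_1,\dots,a_n)\in\ZZ_\sigma^n$, and we write $a+j\one_u$ for the vector obtained by adding $j$ to the $u$th digit of $a$. A missing or malformed message is read as zeros.

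\begin{construction}\label{cons:1}
Let $|F|\ge\sigma n$, and let $\lambda_{i,j}$, $i\in[n]$, $j\in\ZZ_\sigma$, be distinct elements of $F$. Node $i$ stores a polynomial $c_{i,a}\in F[X]$ of degree less than $D$ for every $a\in\ZZ_\sigma^n$, subject to
\begin{equation}\label{eq:c1}
\sum_{i=1}^n\lambda_{i,a_i}^p\,c_{i,a}(X)=0\qquad\text{for all } p\in\{0,\dots,r-1\},\ a\in\ZZ_\sigma^n .
\end{equation}
\end{construction}

For each $a$ and each power of $X$, the $n$ coefficients form a word of an $(n,k)$ GRS code, and different words are independent. Hence this is an MDS array code with $l=D\sigma^n$. Up to the choice of $\sigma$ and $D$, it is the code of \cite{Ye20}.

Fix distinct elements $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_{\sigma-1}$ of $F$, which is possible since $n+\sigma-1\le\sigma n$. For $i\ne u$, define
\begin{equation}\label{eq:m1}
m_{i,u}(a):=c_{i,a}(\xi_u)+\sum_{j=1}^{\sigma-1}c_{i,a+j\one_u}(\eta_j).
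\end{equation}
In the first round, each helper $i$ sends the $\sigma^n$ symbols $m_{i,u}(a)$, $a\in\ZZ_\sigma^n$, to each newcomer $u$.

\begin{lemma}\label{lem:first}
If at most $e$ helpers are Byzantine, then newcomer $u$ can compute, for all $a$, the values $c_{u,a}(\xi_u)$ and $c_{u,a}(\eta_1),\dots,c_{u,a}(\eta_{\sigma-1})$, as well as $m_{v,u}(a)$ for all $v\ne u$.
\end{lemma}
\begin{proof}
Evaluate \eqref{eq:c1} with index $a$ at $\xi_u$, evaluate it with index $a+j\one_u$ at $\eta_j$ for $1\le j<\sigma$, and add the results. These indices differ only in the $u$th digit, so for every $p$ we get
$$
\lambda_{u,a_u}^p c_{u,a}(\xi_u)+\sum_{j=1}^{\sigma-1}\lambda_{u,a_u+j}^p\,c_{u,a+j\one_u}(\eta_j)+\sum_{i\ne u}\lambda_{i,a_i}^p\,m_{i,u}(a)=0 .
$$
This is a system as in $(\ast)$ with $N=n+\sigma-1$. Suppose that two of its solutions each match all but at most $e$ of the $d$ received symbols. Then they agree in at least $d-2e=N-r$ positions, so they are equal. Thus $u$ can identify the true solution. Letting $a$ range over $\ZZ_\sigma^n$ gives all the listed values.
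\end{proof}

In the second round, each newcomer $v$ sends $m_{u,v}(a)$, $a\in\ZZ_\sigma^n$, to each other newcomer $u$. By Lemma~\ref{lem:first}, node $u$ knows every term of $m_{u,v}(a)$ in \eqref{eq:m1} except $c_{u,a}(\xi_v)$. It therefore obtains $h-1$ claimed values of $c_{u,a}$, at most $f$ of them wrong, in addition to $\sigma$ values that are certainly right. Suppose that two polynomials of degree less than $D$ each match all the certain values and all but at most $f$ of the claimed ones. Then they agree at $\sigma+g(2f)=D$ or more points, so they are equal. Thus $u$ recovers $C_u$. Every link that is used carries $\sigma^n=l/D$ symbols, and so the pair $(1/D,1/D)$ is achievable.

If we take $D=\sigma$ instead, the second round is unnecessary, and we achieve $(1/\sigma,0)$. Storing copies of the two codes side by side achieves the segment between these two pairs. The inequalities $\mathsf{A}(2e,2f)$ and $\mathsf{B}(2e,2f)$ describe exactly the nonnegative pairs that dominate a point of this segment. We have proved the following theorem.

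\begin{theorem}\label{thm:two}
The code of Construction~\ref{cons:1} has an $(e,f)$-resilient two-round protocol with $\beta_1,\beta_2\le l/(s-2e+g(2f))$. Every pair satisfying $\mathsf{A}(2e,2f)$ and $\mathsf{B}(2e,2f)$ is achievable in the two-round model.
\end{theorem}

\section{Construction of multi-round schemes with equal loads}\label{sect:equal}

In this section, we approach the same corner point with a strongly resilient protocol. Throughout this section and the next, $Z$ is any set satisfying \eqref{eq:strong}. The digits of $a$ now range over $\ZZ_s$. The code has a number of layers $L$ and a degree bound $D$, and the repair scheme has a multiplicity $M$. The protocol of this section uses $M=1$, but we prove the lemmas for all $M$ for later use.

\begin{construction}\label{cons:2}
Let $D,L,M\ge1$ and $|F|\ge snM$, and let $\lambda_{i,j}$, $i\in[n]$, $j\in\ZZ_s$, be distinct elements of $F$. Node $i$ stores a polynomial $c_{i,\tau,a}\in F[X]$ of degree less than $D$ for every $\tau\in[L]$ and $a\in\ZZ_s^n$, subject to
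\begin{equation}\label{eq:c2}
\sum_{i=1}^n\lambda_{i,a_i}^p\,c_{i,\tau,a}(X)=0\qquad\text{for all } p\in\{0,\dots,r-1\},\ \tau\in[L],\ a\in\ZZ_s^n .
\end{equation}
\end{construction}

As before, this is a linear MDS array code, now with $l=DLs^n$. We call $(c_{i,\tau,a})_a$ the {\em layer} $\tau$ of node $i$. We put $c_{i,\tau,a}:=0$ for $\tau\notin[L]$, so that \eqref{eq:c2} holds for all integers $\tau$.

Fix distinct elements $\xi_{u,j,b}\in F$ for $u\in[n]$, $0\le j<s$ and $b\in[M]$. For $i\ne u$, $\tau\in[L+s-1]$ and $b\in[M]$, define
\begin{equation}\label{eq:m2}
m_{i,u}^{\tau,b}(a):=\sum_{j=0}^{s-1}c_{i,\,\tau-j,\,a+j\one_u}(\xi_{u,j,b}).
\end{equation}
We call the vector $m_{i,u}^{\tau,b}\in F^{s^n}$ a {\em packet} with {\em time} $\tau$ and {\em label} $b$. It depends only on the layers up to $\tau$ of node $i$.

Repair begins with a {\em download}, in which each helper $i$ sends each newcomer $u$ all the packets $m_{i,u}^{\tau,b}$. Later, a newcomer $v$ will send $u$ packets of the form $m_{u,v}^{\tau,b}$ with $\tau\in[L]$. The next lemma will be applied to the difference of two codewords.

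\begin{lemma}\label{lem:zero}
Let $u\in\cF$, $\tau\in[L]$ and $b\in[M]$. Consider a codeword in which all layers of node $u$ before layer $\tau$ are zero.
\begin{enumerate}
\item Let $0\le\delta<s$, and suppose that $m_{i,u}^{\tau+\delta,b}=0$ for at least $k+\delta$ helpers $i$. Then $m_{i,u}^{\tau+\delta,b}=0$ for all $i\ne u$, and $c_{u,\tau,a}(\xi_{u,\delta,b})=0$ for all $a$.
\item For all $v\ne u$ and all $a$, we have $m_{u,v}^{\tau,b}(a)=c_{u,\tau,a}(\xi_{v,0,b})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluate \eqref{eq:c2} with indices $(\tau+\delta-j,\ a+j\one_u)$ at $\xi_{u,j,b}$, and sum over $j$. For every $p$, this gives
$$
\sum_{j=0}^{s-1}\lambda_{u,a_u+j}^p\,c_{u,\,\tau+\delta-j,\,a+j\one_u}(\xi_{u,j,b})+\sum_{i\ne u}\lambda_{i,a_i}^p\,m_{i,u}^{\tau+\delta,b}(a)=0 ,
$$
which is a system as in $(\ast)$ with $N=n+s-1$. In the first sum, the $s-1-\delta$ evaluations with $j>\delta$ come from layers before $\tau$, so they vanish. In the second sum, at least $k+\delta$ of the symbols $m_{i,u}^{\tau+\delta,b}(a)$ vanish. This makes $k+s-1=N-r$ zero entries, and so all entries are zero. The entry with $j=\delta$ is $c_{u,\tau,a+\delta\one_u}(\xi_{u,\delta,b})$. Since $a$ is arbitrary, part 1) follows.

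For part 2), the terms of $m_{u,v}^{\tau,b}(a)$ with $j\ge1$ come from layers of node $u$ before $\tau$, so only the term $j=0$ remains.
\end{proof}

The first consequence is that an honest newcomer can clean its download before it forwards anything.

\begin{lemma}\label{lem:forward}
Let $\tau\in[L]$. An honest newcomer $u$ that knows its layers before $\tau$ can compute the true packets $m_{i,u}^{\tau,b}$ for all $i\ne u$ and all $b\in[M]$.
\end{lemma}
\begin{proof}
Node $u$ finds a codeword $C'$ that has the known layers at node $u$ and produces the packets with time $\tau$ received from all but at most $e$ helpers. The true codeword $C$ is one such codeword. For at least $d-2e\ge k$ helpers, $C$ and $C'$ produce the same packets with time $\tau$. Now apply part 1) of Lemma~\ref{lem:zero} with $\delta=0$ to $C-C'$.
\end{proof}

Next we decode layer $\tau$. Let $u$ be an honest newcomer that knows its layers before $\tau$. Let $0\le M'\le M$, and suppose that the other newcomers have sent $u$ their packets with time $\tau$ and labels $b\le M'$, the honest ones correctly. For a set $S\subseteq(\cF\cup\cR)\setminus\{u\}$ of senders, we say that a codeword {\em fits $S$ at level $M'$} if
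\begin{itemize}
\item it has the known layers at node $u$;
\item it produces all packets with times $\tau,\dots,\tau+s-1$ that $u$ received from the helpers in $S$;
\item it produces all packets with time $\tau$ and labels $b\le M'$ that $u$ received from the newcomers in $S$.
\end{itemize}
Finding such a codeword amounts to solving a linear system. The true codeword fits every set of honest senders.

\begin{lemma}\label{lem:fit}
Suppose that $S$ contains $d-x\ge k$ honest helpers and $z$ honest newcomers, where $(s-x)M+zM'\ge D$. Then every codeword that fits $S$ at level $M'$ has the true layer $\tau$ at node $u$.
\end{lemma}
\begin{proof}
Subtract the true codeword from the one that fits, and denote the polynomials of the difference by $c_{i,\tau,a}$. For $0\le\delta<s-x$ we have $d-x\ge k+\delta$. Hence part 1) of Lemma~\ref{lem:zero} shows that $c_{u,\tau,a}$ vanishes at $\xi_{u,\delta,b}$ for all these $\delta$ and all $b\in[M]$. By part 2), it also vanishes at $\xi_{v,0,b}$ for every honest newcomer $v\in S$ and every $b\le M'$. These are $(s-x)M+zM'\ge D$ distinct roots, so $c_{u,\tau,a}=0$ for every $a$.
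\end{proof}

\begin{lemma}\label{lem:full}
Suppose that $M'=M$ and
\begin{equation}\label{eq:full}
\big(s-2e+g(2f)\big)M\ge D .
\end{equation}
Then $u$ can recover its layer $\tau$.
\end{lemma}
\begin{proof}
Node $u$ searches for a set $Z'\not\ni u$ satisfying \eqref{eq:strong} and a codeword that fits the senders outside $Z'$ at level $M$. The search succeeds, since $Z'=Z$ and the true codeword qualify. Suppose that $Z\cup Z'$ contains $x$ helpers and $y$ newcomers. Then $x\le2e$, $y\le h-1$ and $x+y\le2e+2f$. Hence $d-x\ge k$ and
$$
(s-x)+(h-1-y)\ge\max\{s-2e,\ s+h-1-2e-2f\}=s-2e+g(2f).
$$
The senders outside $Z\cup Z'$ are honest. By \eqref{eq:full} and Lemma~\ref{lem:fit}, the codeword found has the true layer $\tau$ at node $u$.
\end{proof}

Now take $M=1$ and $D=s-2e+g(2f)$. After the download, the newcomers run rounds $\tau=1,\dots,L$. In round $\tau$, each newcomer $v$ computes $m_{u,v}^{\tau,1}$ by Lemma~\ref{lem:forward} and sends it to $u$, for every $u\in\cF\setminus\{v\}$. Each newcomer then recovers its layer $\tau$ by Lemma~\ref{lem:full}. There are no layers before the first, so induction on $\tau$ shows that the honest newcomers send only correct packets and recover all their layers. A link from a helper carries $L+s-1$ packets, and a link between newcomers carries $L$ packets. This proves the following theorem.

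\begin{theorem}\label{thm:equal}
Let $M=1$ and $D=s-2e+g(2f)$. The code of Construction~\ref{cons:2} has a strongly $(e,f)$-resilient one-way protocol with $L+1$ rounds and
$$
\beta_1\le\Big(1+\frac{d-k}{L}\Big)\frac lD,\qquad\beta_2\le\frac lD .
$$
In particular, $t$ Byzantine nodes located anywhere are tolerated with $D=d+h-k-2t$.
\end{theorem}

\section{Construction of multi-round schemes for general loads}\label{sect:general}

In this section, we achieve the entire one-way and feedback regions. We keep Construction~\ref{cons:2} and its download, and we choose an integer $M'$ with $0\le M'\le M$ such that
\begin{equation}\label{eq:detect}
(s-e)M+(h-1-f)M'\ge D .
\end{equation}
In the one-way model, we also assume \eqref{eq:full}. Condition \eqref{eq:detect} provides enough redundancy to detect errors, and a newcomer asks for more data only when it detects one.

Put $T:=(e+f)s$. Each newcomer $u$ keeps a list $B_u$ of senders that it has caught lying, initially empty. After the download, there are phases $\tau=1,\dots,L$ of three rounds each: one for scheduled packets, one for requests and one for replies. In phase $\tau$, newcomer $u$ proceeds as follows.
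\begin{enumerate}
\item It computes the true packets $m_{i,u}^{\tau,b}$ by Lemma~\ref{lem:forward}. It sends $m_{v,u}^{\tau,b}$, $b\le M'$, to each other newcomer $v$.
\item If some codeword fits the senders outside $B_u$ at level $M'$, then $u$ takes its layer $\tau$ from that codeword. Otherwise it raises an {\em alarm} and acts according to the model.
\begin{itemize}
\item In the one-way model, it requests the packets with time $\tau$ and labels $M'<b\le M$ from all other newcomers. It then recovers its layer $\tau$ by Lemma~\ref{lem:full}.
\item In the feedback model, it requests layer $\tau$ from all helpers. Since $d\ge k+2e$, it can correct $e$ errors in each GRS word of \eqref{eq:c2}, and this gives its own layer $\tau$.
\end{itemize}
\item It checks all packets with time $\tau$ that it received in the download or in step 1), and it adds the sender of each wrong packet to $B_u$.
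\end{enumerate}
Every node answers the first $T$ requests from each newcomer and ignores any later ones. Step 3) can be carried out because $u$ computed the helpers' true packets in step 1), while the packets $m_{u,v}^{\tau,b}$ depend only on its own layers up to $\tau$.

\begin{lemma}\label{lem:alarm}
For every $\tau\in[L]$, every honest newcomer raises at most $T$ alarms in phases $1,\dots,\tau$ and recovers its layer $\tau$ in phase $\tau$.
\end{lemma}
\begin{proof}
We use induction on $\tau$. Assume the claim for all earlier phases, and let $u$ be an honest newcomer. By Lemma~\ref{lem:forward}, all packets that honest nodes send up to and including phase $\tau$ are correct. Moreover, at the start of each phase $\tau'\le\tau$, the list $B_u$ consists exactly of the senders of wrong scheduled packets with times less than $\tau'$. Here a packet is {\em scheduled} if it belongs to the download or to step 1). In particular, $B_u\subseteq Z$.

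For $i\in Z$, let $\tau_i$ be the least time of a wrong scheduled packet that $i$ sends to $u$ during the execution, or $\infty$ if there is none. Suppose that $u$ raises an alarm in phase $\tau'\le\tau$. Then the true codeword does not fit, so some $i\in Z\setminus B_u$ has sent a wrong scheduled packet with time at most $\tau'+s-1$. Since $i\notin B_u$, we also have $\tau_i\ge\tau'$. Hence $\tau_i-s<\tau'\le\tau_i$. Each member of $Z$ thus accounts for at most $s$ alarms, and there are at most $s|Z|\le T$ alarms up to and including phase $\tau$. Consequently, if $u$ raises an alarm in phase $\tau$, then all the honest nodes that it asks will answer, and it recovers its layer.

Suppose now that $u$ raises no alarm in phase $\tau$. The codeword that it uses fits a set containing all honest senders. Let $x:=|Z\cap\cR|$ and $y:=|Z\cap\cF|$. By \eqref{eq:strong}, we have $e-x\ge0$ and $e-x\ge y-f$, so $(e-x)M\ge(y-f)M'$. Together with \eqref{eq:detect}, this gives
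$$
(s-x)M+(h-1-y)M'\ge(s-e)M+(h-1-f)M'\ge D .
$$
By Lemma~\ref{lem:fit}, the layer that $u$ adopts is the true one.
\end{proof}

It remains to bound the loads. The transcript of an honest sender on a link is determined by its scheduled packets, at most $T$ requests and at most $T$ replies. A request is specified by its phase. A reply is specified by its phase and at most $(M+D)s^n$ symbols. Hence the load exceeds the number of scheduled symbols by at most
$$
\Delta:=2T\log_q(L+1)+T(M+D)s^n .
$$
Therefore
$$
\beta_1\le M(L+s-1)s^n+\Delta,\qquad\beta_2\le M'Ls^n+\Delta,\qquad\varphi\le dh\Delta ,
$$
and $\varphi=0$ in the one-way model. Since $l=DLs^n$, letting $L\to\infty$ achieves the pair $(M/D,\,M'/D)$.

Finally, let $(\bb_1,\bb_2)$ satisfy the inequalities in part 2) or part 3) of Theorem~\ref{thm:main}. In both cases $\mathsf{A}(e,f)$ holds, because it follows from $\mathsf{A}(2e,2f)$. When $\bb_2=\bb_1$, the inequality $\mathsf{B}(e,f)$ coincides with $\mathsf{A}(e,f)$. We may therefore replace $\bb_2$ by $\min\{\bb_1,\bb_2\}$. For any $D\ge1$, put $M:=\lceil\bb_1D\rceil$ and $M':=\lceil\bb_2D\rceil$. Then $\mathsf{B}(e,f)$ implies \eqref{eq:detect}, and $\mathsf{A}(2e,2f)$ implies \eqref{eq:full}. As $D\to\infty$, the pairs $(M/D,M'/D)$ converge to $(\bb_1,\bb_2)$, and the set of achievable pairs is closed. For a rational pair, a single value of $D$ and hence a single field suffice. We have obtained the following theorem.

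\begin{theorem}\label{thm:general}
The codes of Construction~\ref{cons:2} achieve every pair satisfying $\mathsf{A}(2e,2f)$ and $\mathsf{B}(e,f)$ in the one-way model, and every pair satisfying $\mathsf{A}(e,f)$ and $\mathsf{B}(e,f)$ in the feedback model. The protocols are strongly $(e,f)$-resilient.
\end{theorem}

\section{Lower bounds for arbitrary codes}\label{sect:lower}

In this section, we show that the three regions cannot be enlarged. The proofs follow the usual pattern of constructing two executions that an honest node cannot distinguish, as in \cite{Pawar11,Kosut14}. Some care is needed when the newcomers interact.

Fix an arbitrary $(n,k,l)$ MDS array code and an $(e,f)$-resilient protocol for $(\cF,\cR)$, with parameters as in Theorem~\ref{thm:main}. Write $\Lambda(S,U)$ for the total load of the links from a set $S$ to a set $U$. Consider partitions
\begin{equation}\label{eq:part}
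\cF=U\cup Y\cup G,\qquad\cR=A\cup X\cup H,\qquad\text{with } U\ne\emptyset \text{ and } |A|=k-|U| .
\end{equation}

\begin{lemma}\label{lem:cut}
For every partition as in \eqref{eq:part}, the following statements hold.
\begin{enumerate}
\item If $|X|\le e$ and $|Y|\le f$, then $\Lambda(H,U)+\Lambda(G,U)+\varphi\ge|U|\,l$.
\item If the protocol is one-way, $|X|\le2e$, $|Y|\le2f$ and $G=\emptyset$, then $\Lambda(H,U)\ge|U|\,l$.
\item If the protocol is two-round, $|X|\le2e$, $|Y|\le2f$ and $|U|=1$, then $\Lambda(H,U)+\Lambda(G,U)\ge l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the contents of the nodes in $A$. By the MDS property, the set $\mathcal{K}$ of codewords with these contents has size $q^{|U|l}$, and any two of its members differ on $U$.

1) Let the nodes in $X\cup Y$ stay silent throughout. By induction on the rounds, the views of all nodes in $A\cup U$ are determined by the contents of $A$ and the transcripts on the links that enter $A\cup U$ from $H\cup G$. The nodes in $U$ must decode correctly, so these transcripts distinguish all members of $\mathcal{K}$. The links into $A$ have total load at most $\varphi$, and the claim follows.

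For the other two parts, write $X$ as a disjoint union $X_1\cup X_2$ and $Y$ as a disjoint union $Y_1\cup Y_2$, with $|X_i|\le e$ and $|Y_i|\le f$. In both models, whatever an honest helper sends is a function of its own content.

2) Suppose that $\Lambda(H,U)<|U|\,l$. Then there are distinct $C,C'\in\mathcal{K}$ for which the helpers in $A\cup H$ send the same transcripts to $U$. Consider the execution in which every newcomer follows the protocol, but with the following data from the helpers:
\begin{itemize}
\item the nodes in $Y_1$ use the messages prescribed by $C'$ from all helpers;
\item the nodes in $Y_2$ use the messages prescribed by $C$ from all helpers;
\item the nodes in $U$ use the messages prescribed by $C'$ from $X_1$, those prescribed by $C$ from $X_2$, and the common messages from $A\cup H$.
\end{itemize}
If the true codeword is $C$, an adversary controlling $X_1\cup Y_1$ can produce this execution. The nodes in $X_1$ send the listed messages, and the nodes in $Y_1$ replace their actual downloads by the listed ones. Symmetrically, if the true codeword is $C'$, an adversary controlling $X_2\cup Y_2$ can produce it. The nodes in $U$ are honest and have the same views in both cases. This is a contradiction, because $C$ and $C'$ differ on $U$.

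3) Let $U=\{u\}$, and suppose that $\Lambda(H,U)+\Lambda(G,U)<l$. Then there are distinct $C,C'\in\mathcal{K}$ whose attack-free executions deliver the same messages to $u$ from $A\cup H\cup G$. In a first scenario, the codeword is $C$. The nodes in $X_1\cup Y_1$ send $u$ what they would send it in the attack-free execution for $C'$, and otherwise they follow the protocol. In a second scenario, the codeword is $C'$. The nodes in $X_2\cup Y_2$ send $u$ what they would send it in the attack-free execution for $C$, and otherwise they follow the protocol.

Neither attack changes the downloads of the newcomers other than $u$. Since there are only two rounds, the honest ones among them send $u$ their attack-free messages. Thus $u$ has the same view in both scenarios, although $C_u\ne C'_u$. This is a contradiction.
\end{proof}

We now average over all partitions \eqref{eq:part} with given sizes $|U|=j$, $|X|=x\le2e$ and $|Y|=y\le h-j$. Such partitions exist because $1\le j\le h\le k$ and $d\ge k+2e$. We have $|H|=s-1+j-x$ and $|G|=h-j-y$. By symmetry, the average of $\Lambda(H,U)+\Lambda(G,U)$ is
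$$
j\big((s-1+j-x)\beta_1+(h-j-y)\beta_2\big).
$$
We divide each inequality of Lemma~\ref{lem:cut} by $jl$ and use $\varphi/l\to0$.
\begin{itemize}
\item Part 1) with $x=e$ and $y=f$ gives $\mathsf{B}(e,f)$ for $j=1$ and $\mathsf{A}(e,f)$ for $j=h-f$. These hold in all three models.
\item Part 2) with $x=2e$, $y=\min\{2f,h-1\}$ and $j=h-y=g(2f)+1$ gives $\mathsf{A}(2e,2f)$. This holds in the one-way model, and hence also in the two-round model.
\item Part 3) with $x=2e$, $y=\min\{2f,h-1\}$ and $j=1$ gives $\mathsf{B}(2e,2f)$ in the two-round model.
\end{itemize}
This establishes the theorem below. Together with Theorems~\ref{thm:two} and~\ref{thm:general}, it completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
In each of the three models, every achievable pair satisfies the two inequalities listed for that model in Theorem~\ref{thm:main}.
\end{theorem}

\end{document}
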